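\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\N{{\bf N}}
\def\Q{{\bf Q}}
\def\F{{\bf F}}
\def\HH{{\cal H}}
\def\CC{{\cal C}}
\def\hi{\hat{i}}
\def\Lm{\Lambda}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Stability and mean frequencies of closed characteristics\\
on compact convex hypersurfaces in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Sigma\subset\R^{2n}$, $n\geq2$, be a smooth compact convex hypersurface of positive curvature. The mean frequency of a closed characteristic is its mean index divided by its action. Suppose that the closed characteristics are isolated, but possibly infinite in number, and let $x$ be any homologically visible one. We prove that either the mean frequency of $x$ is approximated, with error $O(1/\mbox{action})$, by those of infinitely many prime closed characteristics, or it is shared exactly by two elliptic closed characteristics and by $n$ closed characteristics whose mean indices have pairwise irrational ratios. We also prove a theorem of Poincar\'e--Birkhoff type in every dimension: if a shortest closed characteristic has mean frequency above the Ekeland--Hofer asymptotic value, then mean frequencies are dense between these two numbers.
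\end{abstract}

\section{Introduction and main results}

Throughout, $n\geq2$, and $\HH(2n)$ is the set of smooth compact hypersurfaces of $\R^{2n}$ which bound a convex neighborhood of the origin and have positive definite second fundamental form. A closed characteristic on $\Sigma\in\HH(2n)$ is a solution $(\tau,x)$, $\tau>0$, of
\begin{equation}
\dot x(t)=JN_\Sigma(x(t)),\qquad x(t)\in\Sigma,\qquad x(\tau)=x(0).
\end{equation}
Here $J$ is the standard complex structure and $N_\Sigma$ is the outer normal with $N_\Sigma(x)\cdot x=1$. The letters $x,y,z$ will always stand for \emph{prime} closed characteristics, two of which are identified when they have the same image. The $m$-th iterate of $y$ is written $y^m$. We call $y$ \emph{elliptic} if its Floquet multipliers all have modulus one.

Let $A(y)=\tau/2$ be the action of $y$, and let $\hi(y)$ be its mean Maslov-type index. The \emph{mean frequency} of $y$ is
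\begin{equation}
\rho(y)=\frac{\hi(y)}{A(y)}.
\end{equation}
We write $a_0$ for the least action on $\Sigma$, and call $y$ \emph{shortest} if $A(y)=a_0$. We call $\Sigma$ \emph{discrete} if for every $T$ it carries only finitely many closed characteristics of action at most $T$. This holds if $\Sigma$ is non-degenerate. On a discrete $\Sigma$, we call $y$ \emph{visible} if some iterate of $y$ has non-zero local homology (see Section 2). Non-degenerate closed characteristics and shortest ones are visible.

The model for the stability problem is the ellipsoid
\begin{equation}\label{ell}
\sum_{j=1}^n\frac{\pi|z_j|^2}{b_j}=1,\qquad z_j\in\R^2 .
\end{equation}
All its closed characteristics are elliptic and have the mean frequency $2\sum_j1/b_j$. When the ratios $b_i/b_j$, $i\neq j$, are irrational, there are exactly $n$ of them.

For general $\Sigma$, an elliptic closed characteristic is known to exist under a pinching condition (Ekeland, see \cite{Eke2}) and under central symmetry (Dell'Antonio, D'Onofrio and Ekeland \cite{DDE}). In 2002, Long and Zhu \cite{LoZ} found one under the assumption that the total number of closed characteristics is finite. Under the same assumption, Hu and Ou \cite{HuO} found two, together with $[\frac n2]+1$ closed characteristics whose mean indices have pairwise irrational ratios. Still in the finite case, \c{C}ineli, Ginzburg and G\"urel obtained $n$ closed characteristics with a common mean frequency \cite{CGG1}, and two non-degenerate irrationally elliptic ones \cite{CGG3}; see \cite{LiO} for further results in $\R^6$. Without an extra assumption there may be no elliptic closed characteristic, at least in class $C^2$ \cite{Hyp}.

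Finiteness is a very restrictive assumption: Ekeland \cite{Eke1} showed that it fails generically. Our first theorem replaces it by a condition on a single mean frequency.

\begin{theorem}\label{thm1}
Let $\Sigma\in\HH(2n)$ be discrete, and let $x$ be any visible closed characteristic on $\Sigma$. Then at least one of the following holds.
\begin{itemize}
\item[\rm(a)] There are a constant $C$ and infinitely many visible prime closed characteristics $y$ with
\begin{equation}\label{approx}
|\rho(y)-\rho(x)|\leq\frac{C}{A(y)} .
\end{equation}
\item[\rm(b)] Among the closed characteristics $y$ with $\rho(y)=\rho(x)$, at least two are elliptic, and there are $n$, say $y_1,\dots,y_n$, such that
\[
\frac{\hi(y_j)}{\hi(y_k)}\in\R\setminus\Q\qquad\mbox{for all } j\neq k .
\]
\end{itemize}
\end{theorem}

Nothing is assumed about the number, the indices or the degeneracy of the closed characteristics with other mean frequencies. If $\Sigma$ has finitely many closed characteristics, (a) is impossible. So for smooth convex hypersurfaces, Theorem \ref{thm1} contains the results of \cite{HuO} quoted above and the multiplicity theorem of \cite{CGG1}. In the opposite situation it gives the following.

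\begin{corollary}\label{cor1}
Let $\Sigma\in\HH(2n)$ be discrete, and suppose that no two elliptic closed characteristics have the same mean frequency. Then {\rm(a)} holds for every visible $x$, in particular for every non-degenerate $x$.
\end{corollary}

Mean frequencies were first studied by Ekeland and Hofer \cite{EkH}. Let $c_1\leq c_2\leq\cdots$ be their min-max actions, and put
\begin{equation}
\gamma(\Sigma)=\liminf_{k\to\infty}\frac{2k}{c_k}.
\end{equation}
They showed that every limit point of $2k/c_k$ is a limit of mean frequencies. Related resonance and density theorems are in \cite{GiG,HiR,COS}, and a related result in dimension three is in \cite{Hut}. Those theorems concern values selected by a global min-max procedure, whereas $x$ in Theorem \ref{thm1} is arbitrary. Our second theorem produces a whole interval of limits.

\begin{theorem}\label{thm2}
Let $\Sigma\in\HH(2n)$ be arbitrary, and let $x$ be a shortest closed characteristic on $\Sigma$.
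\begin{itemize}
\item[\rm(i)] If $\rho(x)>\gamma(\Sigma)$, then the mean frequencies of closed characteristics on $\Sigma$ are dense in $[\gamma(\Sigma),\rho(x)]$.
\item[\rm(ii)] Suppose that $\Sigma$ encloses some $\Sigma'\in\HH(2n)$ on which all mean frequencies are at most $\rho'$, where $\rho'<\rho(x)$. Then there is $\kappa>0$ with the following property. For every open interval $I\subset(\rho',\rho(x))$ and all sufficiently large $T$,
\[
{}^\#\{\,y\mbox{ on }\Sigma \mid A(y)\leq T,\ \rho(y)\in I\,\}\ \geq\ \kappa\,|I|\,T .
\]
\end{itemize}
\end{theorem}

Here is an example. Put $I_j=\pi|z_j|^2$, take $\varepsilon,\lambda>0$ small, and let $\Sigma$ be given by
\[
I_1+\varepsilon\Big(I_2+\cdots+I_n+\lambda\frac{I_1I_2}{I_1+\cdots+I_n}\Big)=1 .
\]
The circle $x$ in the $z_1$-plane is non-degenerate and is the only shortest closed characteristic, with $\rho(x)=2(1+(n-1)\varepsilon+\varepsilon\lambda)$. The fraction is at most $(I_1+I_2)/4$, so $\Sigma$ encloses an ellipsoid of mean frequency $\rho(x)-\varepsilon\lambda$. Thus (ii) applies to $\Sigma$ and to all its $C^2$-small perturbations.

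Theorem \ref{thm2} yields a stability criterion whose hypothesis is open in the Hausdorff topology.

\begin{corollary}\label{cor2}
Suppose that $\Sigma\in\HH(2n)$ encloses an ellipsoid \eqref{ell} with $a_0\sum_j1/b_j<3/2$. Then either every shortest closed characteristic is elliptic, or the number of prime closed characteristics of action at most $T$ grows at least linearly in $T$.
\end{corollary}

We do not settle the conjecture that all closed characteristics are elliptic in the finite case, and in that case we obtain nothing beyond \cite{CGG1,CGG3}. The new content lies in the case of infinitely many closed characteristics. We also do not know whether Theorem \ref{thm2} has a counterpart for $\rho(x)<\gamma(\Sigma)$.

The proof of Theorem \ref{thm1} adapts the scheme of \cite{CGG1}. That scheme combines the index jump method of \cite{LoZ}, a uniform bound for the lifetime of homology classes (cf.\ \cite{GiS}), and Smith theory as used in \cite{She}. Our main step is a Smith inequality for a prescribed range of degrees. It allows us to work only with the homology of degree close to $\rho(x)t$ at action level $t$. The second elliptic orbit comes from reversing the signs in the index jump, a device of \cite{LoZ,HuO}. Theorem \ref{thm2} uses min-max values modulo a large prime; such values are studied for other purposes in \cite{CGG2,Deu}. Section 2 describes the variational setting and proves the Smith inequality, Section 3 proves the theorems, and Section 4 contains the index computations.

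For real $s$ we put $E(s)=\min\{k\in\Z\mid k\geq s\}$. The field with $p$ elements is $\F_p$, and $\tilde H_*$ is reduced singular homology.

\section{The dual functional and a Smith inequality for a range of degrees}

Let $H$ be the square of the gauge function of $\Sigma$, and let $H^*$ be its Legendre transform. For $u\in L^2(\R/\Z,\R^{2n})$ with mean value zero and a primitive $\Pi u$, set
\[
a(u)=\frac12\int_0^1J\Pi u\cdot u\,dt,\qquad h(u)=\int_0^1H^*(-Ju)\,dt .
\]
Clarke's functional is $\Phi=h/a$ on the space $\Lm=\{a>0\}/\R^+$, which does not depend on $\Sigma$. We write $\Lm^t=\{\Phi<t\}$. The circle acts on $\Lm$ by time shifts and preserves $\Phi$. For a prime $p$, the map $u\mapsto u(p\,\cdot)$ multiplies $\Phi$ by $p$ and gives an identification
\begin{equation}\label{fix}
\Lm^{t}=(\Lm^{pt})^{\Z_p}.
\end{equation}

The following facts are standard. For (i) see \cite{EkH}, \cite[Section 2]{MaR} and \cite[Chapter 15]{Lon}. Parts (ii) and (iii) are the theory of Gromoll and Meyer \cite{GrM}, worked out for closed characteristics in \cite[Section 3]{WHL}. The Maslov-type index and nullity $i(y,m)$, $\nu(y,m)$ are recalled in Section 4.

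\begin{theorem}\label{std}
{\rm(i)} $\Phi$ satisfies the Palais--Smale condition and has minimum $a_0$. Its critical set consists of one circle for each iterate $y^m$. This circle has critical value $mA(y)$, Morse index $\iota(y^m)=i(y,m)-n$ and nullity $\nu(y^m)=\nu(y,m)\geq1$. Below any given level, $\Phi$ has an $S^1$-equivariant finite-dimensional reduction which is smooth near the critical set.

{\rm(ii)} Let $\Sigma$ be discrete, and let $c\in(s,t)$ be the only critical value in $[s,t]$. Up to equivariant homotopy and excision, $(\Lm^t,\Lm^s)$ is the disjoint union of invariant Gromoll--Meyer pairs of the critical circles at level $c$. The homology of the pair of $y^m$ is the \emph{local homology} $H_*(y^m)$. It is finitely generated and, for any coefficients, it vanishes outside the degrees $[\iota(y^m),\iota(y^m)+\nu(y^m)]$.

{\rm(iii)} $H_*(y^m;\Q)\cong C_*(y^m)\otimes H_*(S^1;\Q)$, where $C_*(y^m)$ is the rational $S^1$-equivariant critical module. If $d$ divides $m$, $\nu(y^d)=\nu(y^m)$, and $\iota(y^m)-\iota(y^d)$ is even, then $C_{q+\iota(y^m)}(y^m)\cong C_{q+\iota(y^d)}(y^d)$ for all $q$.
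\end{theorem}

By (iii), every local homology has Euler characteristic zero. By (ii) and \eqref{mean},
\begin{equation}\label{supp}
H_q(y^m)\neq0\quad\Longrightarrow\quad|q-m\hi(y)|\leq2n
\end{equation}
for any coefficients. In the rest of this section $\Sigma$ is discrete, and $\ell=a_0+1$.

\begin{lemma}\label{null}
For $t>a_0$ the inclusion $\Lm^t\to\Lm^{t+a_0}$ is null-homotopic. Consequently, if $t>2\ell$ is a regular value and $\tilde H_q(\Lm^t)\neq0$, then some iterate with action in $(t-\ell,t)$ has local homology in degree $q$, and some iterate with action in $(t,t+\ell)$ has local homology in degree $q+1$.
\end{lemma}

\begin{proof}
Represent the points of $\Lm$ by functions with $h=1$, and fix a minimizer $v$ of $\Phi$. For $u\in\Lm^t$ and $0\leq\sigma\leq1$, define $w_\sigma(s)=u(s/\sigma)$ for $0\leq s<\sigma$, and $w_\sigma(s)=v((s-\sigma)/(1-\sigma))$ for $\sigma\leq s<1$. This function has mean value zero, depends continuously on $(u,\sigma)$ in $L^2$, and satisfies $h(w_\sigma)=1$. Its primitive is a concatenation of two closed loops, so
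\[
a(w_\sigma)=\frac{\sigma^2}{\Phi(u)}+\frac{(1-\sigma)^2}{a_0}\geq\frac1{\Phi(u)+a_0}.
\]
Thus $w_\sigma\in\Lm^{t+a_0}$, with $w_1=u$ and $w_0=v$.

For the second claim, take regular values $t'\in(t-\ell,t-a_0)$ and $t''\in(t+a_0,t+\ell)$. By the first claim, $\tilde H_q(\Lm^t)$ injects into $H_q(\Lm^t,\Lm^{t'})$ and is a quotient of $H_{q+1}(\Lm^{t''},\Lm^t)$. Now apply Theorem \ref{std}(ii).
\end{proof}

Let $G=\Z_p$ and use coefficients in $\F_p$. Let $Z$ be a pair of regular sublevel sets or an invariant Gromoll--Meyer pair. Because of the finite-dimensional reduction, the localization theorem \cite[Chapter VII]{Bre} applies: for large $j$, restriction gives an isomorphism
\begin{equation}\label{loc}
H^j_G(Z)\ \cong\ H^j_G(Z^G)=\bigoplus_qH^q(Z^G)\otimes H^{j-q}(G).
\end{equation}
Each $H^k(G)$, $k\geq0$, is one-dimensional. Moreover $\dim H^k(G;V)\leq\dim V$ for every $\F_p[G]$-module $V$. So the hypercohomology spectral sequence gives, for every cochain complex $D$ of such modules in non-negative degrees,
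\begin{equation}\label{hyper}
\dim H^j(G;D)\leq\sum_q\dim H^q(D).
\end{equation}
By \eqref{fix}, the fixed set of the pair of $y^m$ is a pair for $y^{m/p}$ if $p$ divides $m$, and has zero homology otherwise. In particular
\begin{equation}\label{locsmith}
H_*(y^m;\F_p)\neq0\quad\Longrightarrow\quad H_*(y^{mp};\F_p)\neq0 .
\end{equation}

The usual Smith inequality compares total dimensions. This is of no use to us, since we have no control of the total homology of $\Lm^t$. The next result separates the degrees.

\begin{proposition}\label{smith}
Let $a<b$ be such that $pa$ and $pb$ are regular values. Let $d_1<d_2$ be real numbers such that
\begin{equation}\label{gap}
|m\hi(y)-pd_k|>(2n+2)p,\qquad k=1,2,
\end{equation}
whenever $y$ is visible and $pa<mA(y)<pb$. Then
\[
\sum_{d_1<q\leq d_2}\dim H_q(\Lm^b,\Lm^a;\F_p)\ \leq\sum_{pd_1<q\leq pd_2}\dim H_q(\Lm^{pb},\Lm^{pa};\F_p).
\]
\end{proposition}

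\begin{proof}
Consider all pairs $Z=(\Lm^t,\Lm^s)$ with $pa\leq s<t\leq pb$ regular. Then $Z^G=(\Lm^{t/p},\Lm^{s/p})$ is again a pair of regular sublevel sets. Fix $d\in\{d_1,d_2\}$. By \eqref{supp} and \eqref{gap},
\begin{equation}\label{van}
H^q(Z)=0\ \mbox{ if }|q-pd|\leq2,\qquad H^q(Z^G)=0\ \mbox{ if }|q-d|\leq2 .
\end{equation}
For the second statement, apply \eqref{gap} to the $p$-th iterates of the critical circles in $Z^G$.

Let $\tau_dZ$ be the subcomplex of the singular cochain complex of $Z$ formed by all cochains of degree less than $[pd]$ and the cocycles of degree $[pd]$. It is a complex of $\F_p[G]$-modules. Its cohomology is that of $Z$ in degrees at most $pd$, and is zero above. Inclusion, restriction to $Z^G$ and projection define a natural map
\[
\phi_Z:\ H^j(G;\tau_dZ)\longrightarrow\bigoplus_{q\leq d}H^q(Z^G)\otimes H^{j-q}(G).
\]
We claim that $\phi_Z$ is an isomorphism for large $j$.

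Suppose first that $(s,t)$ contains only one critical value. By Theorem \ref{std}(ii), $\phi_Z$ is a direct sum over the iterates $y^m$ at this level. If $y$ is not visible, or if $m\hi(y)>pd$, both sides of the corresponding summand vanish by \eqref{supp} and \eqref{gap}. If $y$ is visible and $m\hi(y)<pd$, then for the same reason neither the truncation nor the projection removes any cohomology, and the summand is the isomorphism \eqref{loc}.

By \eqref{van}, the short exact sequence of cochain complexes of a triple of sublevel sets stays exact after applying $\tau_d$. Likewise the long exact sequence of the triple of fixed sets stays exact after discarding the degrees $q>d$. Hence both sides of $\phi$ have long exact sequences of triples, and $\phi$ commutes with them. The claim follows by the five lemma and induction on the number of critical values.

Now take $Z=(\Lm^{pb},\Lm^{pa})$ and $D=\tau_{d_2}Z/\tau_{d_1}Z$. For large $j$, the claim and \eqref{hyper} give
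\begin{align*}
\sum_{d_1<q\leq d_2}\dim H^q(Z^G)&=\dim H^j(G;\tau_{d_2}Z)-\dim H^j(G;\tau_{d_1}Z)\\
&\leq\dim H^j(G;D)\leq\sum_{pd_1<q\leq pd_2}\dim H^q(Z).\qedhere
\end{align*}
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

We begin with Theorem \ref{thm1}. Put $\rho=\rho(x)$ and $\Delta(y)=\hi(y)-\rho A(y)$, and assume that (a) fails. This means that for every $C$, only finitely many visible $y$ satisfy $|\Delta(y)|\leq C$. In particular
\[
\CC=\{\,y\mbox{ visible}\mid\rho(y)=\rho\,\}
\]
is a finite set containing $x$. Moreover, for every $R$ there is $t_R$ such that
\begin{equation}\label{far}
y\mbox{ visible},\quad y\notin\CC,\quad mA(y)\geq t_R\qquad\Longrightarrow\qquad|m\hi(y)-\rho\,mA(y)|>R .
\end{equation}
Indeed, the left side of the last inequality is $m|\Delta(y)|$, and only finitely many visible $y$ have $0<|\Delta(y)|\leq R$.

Let $L=2n+\rho\ell+3$. For a regular value $t$ and a field $\F$, define
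\[
B(t;\F)=\bigoplus_{|q-\rho t|\leq L}\tilde H_q(\Lm^t;\F).
\]
We write $c^-$ and $c^+$ for regular values just below and just above a number $c$.

\begin{lemma}\label{band}
{\rm(i)} For every $R$, for all sufficiently large regular $t$ and all $\F$, we have $\tilde H_q(\Lm^t;\F)=0$ whenever $L-3<|q-\rho t|\leq R$.

{\rm(ii)} For every sufficiently large $c$ there is an exact sequence
\begin{equation}\label{les}
\cdots\to B_q(c^-;\F)\to B_q(c^+;\F)\to\bigoplus_{y\in\CC,\ mA(y)=c}H_q(y^m;\F)\to B_{q-1}(c^-;\F)\to\cdots .
\end{equation}

{\rm(iii)} There is an integer $r$ such that $B(t;\F)$ has Euler characteristic $-r$ for all large regular $t$ and all $\F$.
\end{lemma}

\begin{proof}
If $\tilde H_q(\Lm^t;\F)\neq0$, Lemma \ref{null} gives an iterate $y^m$ with action in $(t-\ell,t)$ and local homology in degree $q$. If $y\in\CC$, then $|q-\rho t|\leq L-3$ by \eqref{supp}. Otherwise $|q-\rho t|>R$ for large $t$, by \eqref{supp} and \eqref{far}. This proves (i).

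In the same way, the iterates at a large level $c$ have their local homology in degrees $|q-\rho c|\leq2n$ if $y\in\CC$, and in degrees $|q-\rho c|>L+3$ otherwise. So \eqref{les} is a segment of the exact sequence of $(\Lm^{c^+},\Lm^{c^-})$ which begins and ends with zeros.

The local homologies have Euler characteristic zero, so that of $B(t;\F)$ does not depend on $t$. It does not depend on $\F$, by (i) and the universal coefficient theorem.
\end{proof}

We now bring in the index jump. Fix an even integer $M$ such that every root of unity which is a Floquet multiplier of some $y\in\CC$ is an $M$-th root of unity. Let $w$ be the vector with coordinates
\[
\frac\rho2,\qquad\frac1{MA(y)},\qquad\frac{\theta}{2\pi A(y)},
\]
where $y$ runs over $\CC$ and $e^{\sqrt{-1}\theta}$, $0<\theta<2\pi$, runs over the multipliers of $y$ on the unit circle. Call $T$ \emph{$\eta$-recurrent} if every coordinate of $Tw$ is at distance less than $\eta$ from an integer. The line $\R w$ projects to a dense subgroup of a torus, on which the translation flow is minimal. Hence the set of $\eta$-recurrent numbers has bounded gaps.

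For small $\eta$ and a large $\eta$-recurrent $T$, let $N$ be the integer nearest to $\rho T/2$, let $m_y$ be the multiple of $M$ nearest to $T/A(y)$, and put
\[
e_y=m_yA(y)-T .
\]
The numbers $e_y$, $m_y\hi(y)-2N$ and ${\rm dist}(m_y\theta/2\pi,\Z)$ are $O(\eta)$. We always take $\eta$ so small that Lemma \ref{jump} applies to every $y\in\CC$. A regular value $t$ is called \emph{good} if, for such a $T$,
\[
m_yA(y)<t<(m_y+1)A(y)\qquad\mbox{for all }y\in\CC .
\]

\begin{lemma}\label{good}
If $t$ is good and sufficiently large, then $B(t;\F)$ is concentrated in degree $2N-1$ and has dimension $r$.
\end{lemma}

\begin{proof}
Suppose that $B_q(t;\F)\neq0$. By \eqref{supp} and \eqref{far}, the two iterates given by Lemma \ref{null} are iterates of elements of $\CC$. The first is some $y^k$ with $k\leq m_y$, so $q\leq2N-1$ by \eqref{mono} and \eqref{j0}. The second is some $z^k$ with $k\geq m_z+1$, so $q+1\geq2N$ by \eqref{mono} and \eqref{jp}. The dimension is then given by Lemma \ref{band}(iii).
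\end{proof}

\begin{proposition}\label{rank}
We have $r\geq1$. For every sufficiently large regular $t$, the space $B(t;\Q)$ has dimension $r$ and lies in odd degrees.
\end{proposition}

\begin{proof}
Since $x$ is visible, there are $m$ and a prime $p$ with $H_*(x^m;\F_p)\neq0$. Put $\beta(t)=\dim B(t;\F_p)$. We first prove that
\begin{equation}\label{mon}
\beta(t)\leq\beta(pt)\qquad\mbox{if $t$ is large and $pt$ is regular.}
\end{equation}
If $T$ is $\eta$-recurrent, then $pT$ is $p\eta$-recurrent. So for a fixed small $\eta$, both $s$ and $ps$ are good whenever $s\in[T+\frac{a_0}{4p},T+\frac{a_0}{2p}]$ and $ps$ is regular. Hence there is a constant $K$ such that for every large $t$ we can find such an $s$ with $\ell\leq t-s\leq K$.

Take $d_1=\rho t-L-\rho K$ and $d_2=\rho t+L+\rho K$. Condition \eqref{gap} holds for $(a,b)=(s,t)$. For $y\in\CC$ this is because $m\hi(y)\in(\rho ps,\rho pt)$ and $L>2n+2$. For the other visible $y$ it follows from \eqref{far}, as $p$, $K$ and $L$ are fixed and $t$ is large. By Lemma \ref{null},
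\[
H_q(\Lm^t,\Lm^s;\F_p)\cong\tilde H_q(\Lm^t;\F_p)\oplus\tilde H_{q-1}(\Lm^s;\F_p),
\]
and the same holds for $(\Lm^{pt},\Lm^{ps})$. In view of Lemma \ref{band}(i), Proposition \ref{smith} therefore says that
\[
\beta(t)+\beta(s)\leq\beta(pt)+\beta(ps).
\]
By Lemma \ref{good}, $\beta(s)=\beta(ps)=r$. This proves \eqref{mon}.

Let $t$ be large and regular. Then $\beta$ is constant on an open interval $I$ around $t$. For large $k$ the interval $p^kI$ is long enough to contain a good value $p^kt'$. All the numbers $p^jt'$, $0\leq j\leq k$, are then regular, so $\beta(t)=\beta(t')\leq\beta(p^kt')=r$. Thus $\dim B(t;\Q)\leq\beta(t)\leq r$. Since the Euler characteristic is $-r$, equality holds and all degrees are odd.

Finally, $H_*(x^{mp^k};\F_p)\neq0$ for all $k$ by \eqref{locsmith}. If $r=0$, this contradicts \eqref{les} for large $k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
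We use rational coefficients. Let $V_*(c)$ be the direct sum of local homologies in \eqref{les}, and call the level $c$ \emph{active} if $V_*(c)\neq0$. By Proposition \ref{rank}, for large $c$ and odd $q$ we have an exact sequence
\begin{equation}\label{four}
0\to V_{q+1}(c)\to B_q(c^-)\to B_q(c^+)\to V_q(c)\to0 .
\end{equation}
So $B$ changes only at active levels. At an active level both the even and the odd part of $V_*(c)$ are non-zero, by Theorem \ref{std}(iii).

\medskip\noindent\emph{Step 1. The lowest degree rises by at most two at each level.}
Let $\mu(t)$ be the lowest degree of $B(t)$, and put $\mu=\mu(c^-)$. If $V_{\mu+1}(c)=0$, then $B_\mu(c^+)\neq0$ by \eqref{four}. If $V_{\mu+1}(c)\neq0$, then $V_\mu(c)$ or $V_{\mu+2}(c)$ is non-zero by Theorem \ref{std}(iii), and hence so is $B_\mu(c^+)$ or $B_{\mu+2}(c^+)$. In all cases
\begin{equation}\label{two}
\mu(c^+)\leq\mu(c^-)+2 .
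\end{equation}

\noindent\emph{Step 2. The active levels near a recurrent number.}
For $y\in\CC$, the nullity $\nu(y^k)$ depends only on $\gcd(k,M)$. So does the parity of $\iota(y^k)$, by \eqref{long} and because $M$ is even. By Theorem \ref{std}(iii),
\begin{equation}\label{gcd}
C_{*+\iota(y^k)}(y^k)\ \mbox{ depends only on $y$ and }\gcd(k,M).
\end{equation}
Active levels exist, because $\mu(t)\geq\rho t-L$ tends to infinity. Define
\[
a_*=\min\{lA(y)\mid y\in\CC,\ l\geq1,\ C_*(y^l)\neq0\},\qquad
\CC_*=\{y\in\CC\mid C_*(y^M)\neq0\}.
\]
Let $T$ be large and $\eta$-recurrent. If $A(y)/A(z)$ is rational, then $e_y-e_z$ lies in the discrete group $A(y)\Z+A(z)\Z$. So for small $\eta$,
\begin{equation}\label{comm}
A(y)/A(z)\in\Q\quad\Longrightarrow\quad e_y=e_z .
\end{equation}
The iterate $y^{m_y+l}$ has action $T+lA(y)+e_y$. By \eqref{gcd}, for $l\neq0$ its critical module is non-zero exactly when that of $y^{|l|}$ is. For $l=0$ it is non-zero exactly when $y\in\CC_*$. By \eqref{comm}, all $y$ which realize $a_*$ have the same value $e_y=e_*$. Hence, for small $\eta$, the levels
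\[
c'=T-a_*+e_*,\qquad c''=T+a_*+e_*
\]
are active, and the active levels strictly between them are exactly the numbers $T+e_y$ with $y\in\CC_*$. We call these the \emph{central} levels. The regular values near $T+a_0/2$ are good, and they lie above all central levels and below $c''$. So by Lemma \ref{good}, $B$ is concentrated in degree $2N-1$ from the last active level below $c''$ up to $c''$.

\medskip\noindent\emph{Step 3. There are at least $n$ central levels.}
The even part of $V_*(c'')$ is non-zero, and by \eqref{four} it lies in degree $2N$. So some $z^{m_z+l}$ at level $c''$, with $l\geq1$, has local homology in degree $2N$. By \eqref{mono} and \eqref{jp},
\[
\iota(z^{m_z+l})\geq2N+\iota(z)+l-1 .
\]
Therefore $l=1$, $\iota(z)=0$ and $A(z)=a_*$, and the critical module of $z^{m_z+1}$ is non-zero in the degree equal to its Morse index. By \eqref{gcd}, the same is true for $z^{m_z-1}$, which lies at level $c'$. By \eqref{jm}, its Morse index $q$ is even and at most $2N-2n-2$. Thus $V_{q+1}(c')\neq0$, and \eqref{four} shows that $\mu\leq2N-2n-1$ just above $c'$.

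Just below $c''$ we have $\mu=2N-1$. By \eqref{two}, there are at least $n$ central levels. Choose $y_1,\dots,y_n\in\CC_*$ with pairwise different values $e_{y_j}$. By \eqref{comm}, the ratios $\hi(y_j)/\hi(y_k)=A(y_j)/A(y_k)$ are irrational for $j\neq k$.

\medskip\noindent\emph{Step 4. There are two elliptic elements in $\CC$.}
Let $c$ be the highest central level. The odd part of $V_*(c)$ is non-zero, and by \eqref{four} it lies in degree $2N-1$. So some $y\in\CC_*$ with $e_y=\max_{\CC_*}e$ satisfies $\iota(y^{m_y})+\nu(y^{m_y})\geq2N-1$. By \eqref{j0}, $y$ is elliptic.

By minimality of the translation flow, there are arbitrarily large $T'$ such that $T'w$ is as close as we like to $-Tw$ modulo integers. Such a $T'$ is $\eta$-recurrent, and its errors $e'_z$ are as close as we like to $-e_z$. Applying the same argument to $T'$, we get an elliptic $y'\in\CC_*$ which maximizes $e'$ and therefore minimizes $e$. Since $e$ takes at least $n\geq2$ values on $\CC_*$, we have $y'\neq y$. This proves (b).
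\end{proof}

Corollary \ref{cor1} follows at once, since its hypothesis excludes (b).

\medskip
We turn to Theorem \ref{thm2}, and no longer assume that $\Sigma$ is discrete. Let $\omega$ be a generator of $H^2(BS^1;\Z)$. The Ekeland--Hofer actions are
\[
c_k=\inf\{t\mid\omega^{k-1}\neq0\mbox{ in }H^*_{S^1}(\Lm^t;\Q)\}.
\]
For an odd prime $p$ let $G=\Z_p$, let $\omega_p\in H^2(BG;\F_p)$ be the image of $\omega$, and define
\[
s_j=\inf\{t\mid\omega_p^j\neq0\mbox{ in }H^*_G(\Lm^t;\F_p)\},\qquad j\geq0 .
\]
This sequence depends on $p$ and is non-decreasing in $j$. By \eqref{fix}, $G$ acts freely on $\Lm^{pa_0}$.

\begin{lemma}\label{carrier}
{\rm(i)} If $s_j<pa_0$, there is an iterate $y^m$ with $mA(y)=s_j$ and $|m\hi(y)-2j|\leq2n$.

{\rm(ii)} If $x$ is shortest and $2j<\iota(x^p)$, then $s_j<pa_0$.
\end{lemma}

\begin{proof}
(i) Suppose first that all iterates on $\Sigma$ are non-degenerate. The class $\omega_p^j$ vanishes below $s_j$ and not above it, so $H^{2j}_G(\Lm^{s_j^+},\Lm^{s_j^-};\F_p)\neq0$. The action on the critical circles at this level is free. So the quotient of the pair of $y^m$ is equivalent to a disc bundle of rank $\iota(y^m)$ over a circle, relative to its boundary. Hence $2j\in\{\iota(y^m),\iota(y^m)+1\}$ for some $y^m$ at level $s_j$, and \eqref{mean} gives the estimate.

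In general, approximate $\Sigma$ in the $C^\infty$ topology by non-degenerate hypersurfaces. The ratios of their functionals to $\Phi$ tend to $1$ uniformly, so their numbers $s_j$ and $a_0$ converge to those of $\Sigma$. The iterates found above have bounded periods, so a subsequence converges to an iterate on $\Sigma$. The action and the mean index are continuous in this limit.

(ii) A point on the critical circle of $x^p$ is fixed by $G$ and has value $pa_0$. In the finite-dimensional reduction, the negative eigenspace of the Hessian at this point is $G$-invariant and has dimension $\iota(x^p)$. A small sphere $S$ in this space maps equivariantly into $\Lm^t$ for some $t<pa_0$. In particular $G$ acts freely on $S$, and $S/G$ is a lens space of dimension $\iota(x^p)-1$. So $\omega_p^j$ is non-zero on $S$ for $2j<\iota(x^p)$, and therefore non-zero on $\Lm^t$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
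Let $p$ be a large prime, and let $j_1$ be the largest integer with $2j_1<\iota(x^p)$. Put $r_j=2j/s_j$. By \eqref{mean} and Lemma \ref{carrier}(ii),
\begin{equation}\label{top}
r_{j_1}\geq\rho(x)-\frac{2n+2}{pa_0}.
\end{equation}
Since $s_j$ is non-decreasing, we have $r_{j+1}\leq r_j+2/s_j$. So if $j_0\leq j_1$ and $r_{j_0}\leq\xi\leq r_{j_1}$, the first $j\geq j_0$ with $r_j\geq\xi$ satisfies $|r_j-\xi|\leq2/s_{j_0}$. By Lemma \ref{carrier}, there is then a closed characteristic $y$ with
\begin{equation}\label{ivt}
A(y)<pa_0,\qquad|\rho(y)-\xi|\leq\frac{2n+2}{s_{j_0}} .
\end{equation}
It remains to choose $j_0$.

(i) Let $\gamma(\Sigma)<\xi<\rho(x)$. There are arbitrarily large $k$ with $2k/(c_k-1)<\xi$. Fix one. The action spectrum is nowhere dense, so we can pick a regular value $t\in(c_k-1,c_k)$. The class $\omega^k$ vanishes rationally on $\Lm^t$, so it has finite order in the finitely generated group $H^{2k}_{S^1}(\Lm^t;\Z)$. For every large $p$ it therefore vanishes modulo $p$, which gives $s_k\geq c_k-1$ and $r_k<\xi$. For large $p$ we also have $k\leq j_1$ and $\xi\leq r_{j_1}$. By \eqref{ivt} with $j_0=k$, some mean frequency lies within $(2n+2)/(c_k-1)$ of $\xi$. Now let $k$ tend to infinity.

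(ii) We mark the objects belonging to $\Sigma'$ by a prime. Since $\Sigma$ encloses $\Sigma'$, we have $\Phi'\leq\Phi$. Hence $s'_j\leq s_j$ and $a_0'\leq a_0$. Put $t=pa_0'/2$, and let $j_0$ be the least integer with $2j_0>\rho't+2n$. If $s_{j_0}<t$, then $s'_{j_0}<t$, and Lemma \ref{carrier}(i) for $\Sigma'$ gives $2j_0\leq\rho't+2n$, which is false. So
\[
s_{j_0}\geq t,\qquad r_{j_0}\leq\rho'+\frac{2n+2}{t}.
\]
Also $j_0\leq j_1$ for large $p$, because $\rho't\leq p\hi(x)/2$. Put $C=(4n+4)/a_0'$. By \eqref{top} and \eqref{ivt}, every point of $[\rho'+C/p,\ \rho(x)-C/p]$ lies within $C/p$ of the mean frequency of a closed characteristic of action less than $pa_0$.

For large $p$, the interval $I$ therefore contains at least $p|I|/(4C)$ different such mean frequencies, and these belong to different prime closed characteristics. Given a large $T$, Bertrand's postulate provides a prime with $T/(3a_0)\leq p\leq T/a_0$. So (ii) holds with $\kappa=1/(12Ca_0)$.
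\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor2}]
If a shortest $x$ is not elliptic, then \eqref{three} gives $\rho(x)\geq3/a_0>2\sum_j1/b_j$. Apply Theorem \ref{thm2}(ii), taking the ellipsoid as $\Sigma'$.
\end{proof}

\section{Appendix: index iteration formulae}

Let $y$ be a closed characteristic on $\Sigma\in\HH(2n)$. Its Maslov-type index $i(y,m)$ and nullity $\nu(y,m)$ are those of the linearized flow along $y^m$, for the Hamiltonian given by the $\alpha$-th power of the gauge function, with a fixed $\alpha\in(1,2)$. The mean index is $\hi(y)=\lim i(y,m)/m$. Let $P$ be the monodromy matrix of $y$. We abbreviate its splitting numbers by
\[
S^+=S_P^+(1),\qquad S_\theta=S^-_P(e^{\sqrt{-1}\theta}),\qquad C_P=\sum_\theta S_\theta .
\]
All sums run over the $\theta\in(0,2\pi)$ for which $e^{\sqrt{-1}\theta}$ is an eigenvalue of $P$. Long's iteration formula (\cite[Chapters 8 and 9]{Lon}, \cite[Theorem 2.1]{LoZ}) reads
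\begin{equation}\label{long}
i(y,m)=m\big(i(y,1)+S^+-C_P\big)+2\sum_\theta E\Big(\frac{m\theta}{2\pi}\Big)S_\theta-(S^++C_P).
\end{equation}
By convexity the Morse index counts conjugate points \cite[Section I.4]{Eke2}, so
\begin{equation}\label{mono}
\iota(y^{m+1})\geq\iota(y^m)+\nu(y^m)\geq\iota(y^m)+1 .
\end{equation}

The splitting numbers and the nullities of $P$ equal those of a symplectic sum of basic normal forms (\cite[Theorem 1.8.10 and List 9.1.12]{Lon}; see also \cite[Section 4]{HuO}). This sum contains $N_1(1,1)$, and it contains a hyperbolic block if $y$ is not elliptic. The table lists the contribution of each block. The last column refers to an $m$ such that all roots of unity in the spectrum of $P$ are $m$-th roots of unity. ``Rational'' refers to $\theta/2\pi$.
\[
\begin{array}{l|c|c|c|c}
\mbox{block}&\frac12\dim&S^+&C_P&\nu(y,m)\\ \hline
N_1(1,1)&1&1&0&1\\
I_2&1&1&0&2\\
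N_1(1,-1),\ N_1(-1,1)&1&0&0&1\\
N_1(-1,-1)&1&0&1&1\\
-I_2,\ R(\theta)\mbox{ rational}&1&0&1&2\\
R(\theta)\mbox{ irrational}&1&0&1&0\\
N_2\mbox{ rational}&2&0&0\mbox{ or }2&2\\
N_2\mbox{ irrational}&2&0&0\mbox{ or }2&0\\
\mbox{hyperbolic}&1&0&0&0
\end{array}
\]
In particular $S^+\geq1$ and $S^++C_P\leq n$, and $S^++C_P\leq n-1$ if $y$ is not elliptic.

Formula \eqref{long} gives $\hi(y)=i(y,1)+S^+-C_P+\sum_\theta S_\theta\,\theta/\pi$. With $g(s)=2(E(s)-s)-1\in[-1,1)$, we can rewrite it as
\begin{equation}\label{saw}
\iota(y^m)=m\hi(y)-n-S^++\sum_\theta S_\theta\,g\Big(\frac{m\theta}{2\pi}\Big).
\end{equation}
It follows that
\begin{equation}\label{mean}
m\hi(y)-2n\leq\iota(y^m)\leq m\hi(y).
\end{equation}
Taking $m=1$ in \eqref{saw} and using $\iota(y)\geq0$, we get $\hi(y)\geq n+S^+-C_P$. Hence
\begin{equation}\label{three}
\hi(y)\geq3\qquad\mbox{if $y$ is not elliptic.}
\end{equation}

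The last lemma is the part of the common index jump theorem of Long and Zhu \cite[Theorem 4.3]{LoZ} that we need. We include the short proof.

\begin{lemma}\label{jump}
For every $y$ there is $\delta>0$ with the following property. Let $m\geq2$ and $N$ be integers such that all roots of unity in the spectrum of $P$ are $m$-th roots of unity, $|m\hi(y)-2N|<\delta$, and ${\rm dist}(m\theta/2\pi,\Z)<\delta$ for all $\theta$. Then
\begin{align}
\iota(y^{m+1})&=2N+\iota(y),\label{jp}\\
\iota(y^{m-1})&=2N-\iota(y)-2n-2S^+,\label{jm}\\
\iota(y^m)+\nu(y^m)&\leq2N-1,\quad\mbox{with equality only if $y$ is elliptic.}\label{j0}
\end{align}
\end{lemma}

\begin{proof}
Write $m\theta/2\pi=k_\theta+\delta_\theta$ with $k_\theta\in\Z$ and $|\delta_\theta|<\delta$. Then $\delta_\theta=0$ if $\theta/2\pi$ is rational. By the formula for $\hi(y)$, the number $m\hi(y)-2\sum_\theta S_\theta\delta_\theta$ is an integer. For small $\delta$ it must equal $2N$. For $0<s<1$ and small $\epsilon$ we have $g(\pm s+\epsilon)=\pm g(s)-2\epsilon$. So \eqref{saw} gives
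\[
\iota(y^{m\pm1})=2N-n-S^+\pm\Big(\hi(y)+\sum_\theta S_\theta\,g\Big(\frac\theta{2\pi}\Big)\Big)
=2N-n-S^+\pm\big(\iota(y)+n+S^+\big).
\]
These are \eqref{jp} and \eqref{jm}.

Next, $g(\delta_\theta)=\sigma_\theta-2\delta_\theta$, where $\sigma_\theta=1$ if $\delta_\theta>0$ and $\sigma_\theta=-1$ otherwise. Thus
\[
\iota(y^m)+\nu(y^m)=2N-n+\Big(\nu(y,m)-S^++\sum_\theta S_\theta\,\sigma_\theta\Big).
\]
We have $\sigma_\theta=-1$ for rational angles. So by the table, each block contributes at most half its dimension to the bracket, while $N_1(1,1)$ and the hyperbolic blocks contribute zero. The bracket is therefore at most $n-1$, and at most $n-2$ if $y$ is not elliptic.
\end{proof}

\end{document}
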